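\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\part#1{\bigbreak\noindent{\textsc{#1}}\medbreak}
\def\itm{\smallskip\noindent$\bullet$\ \,}
\newcommand{\itb}{\bfseries\itshape}
\def\bz{\mathbb Z}
\def\bq{\mathbb Q}
\def\cl{\mathcal L}
\def\g{\mathfrak g}
\def\m{\mathfrak m}
\def\fj{\mathfrak j}
\def\fk{\mathfrak k}
\def\br#1{\langle #1\rangle}
\def\ad{\operatorname{ad}}
\def\gr{\operatorname{gr}}
\def\ab{\mathrm{ab}}

\begin{document}

\title{The Milnor set of an abelian group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cochran and Melvin showed that every Milnor degree is attained by a $3$-manifold with any given first Betti number. We determine exactly which degrees are attained for each first homology group and each linking form. Among finite degrees greater than one, cyclic groups admit none and groups needing three generators admit all. The remaining groups admit all odd degrees, but omit a set of even degrees that depends on the group at the primes $2$ and $3$. For example $\bz_2\oplus\bz_2$ omits every even degree, while $\bz_2\oplus\bz_4$ omits just $2,4,6,8$ and $12$.
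\end{abstract}

\maketitle
\setcounter{section}{-1}
\parskip 4pt

\section{Introduction}

This paper solves the realization problem for the Milnor degree, an invariant of closed connected oriented $3$-manifolds due to Cochran and Melvin \cite{CM1,CM}.

For a link $L$, write $\mu_L$ for the least $d$ such that some $\bar\mu$-invariant of length $d+1$ is nonzero, or $\infty$ if there is none. The {\itb Milnor degree} $\mu_M$ of a $3$-manifold $M$ is the supremum of $\mu_L$ over all integral surgery presentations $L\subset S^3$ of $M$. Links in other homology spheres may be allowed without changing it \cite[Appendix A]{CM}. The {\itb Milnor set} $\mu_A$ of a finitely generated abelian group $A$ consists of the finite values of $\mu_M$ with $H_1M\cong A$. The following is proved in \cite{CM}.

\itm $\mu_M>1$ if and only if the linking form of $M$ is {\itb semisimple}, that is, a sum of forms $(\pm1/n)$.

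\itm Every degree occurs with every first Betti number. The proof uses quantum invariants, and the torsion in the examples depends on the degree.

\itm If $A$ has rank at least $2$, then $\mu_A$ contains every $d\ge2$, except possibly $2$, $4$ and $6$ in rank $2$.

\noindent The set $\mu_A$ is computed there when $A$ is free or cyclic of prime power order. We compute it in general, and prescribe the linking form as well. Write $\bz_0=\bz$.

\begin{theorem}\label{main}
Let $A$ be a finitely generated abelian group and $\phi$ a semisimple form on its torsion subgroup. The Milnor degrees of the $3$-manifolds with first homology $A$ and linking form $\phi$ are exactly $\infty$ and the integers $d\ge2$ outside the following set $E_A$. If $A$ is cyclic, $E_A$ consists of all $d\ge2$. If $A$ cannot be generated by two elements, $E_A$ is empty. If $A=\bz_k\oplus\bz_n$ with $k\mid n$ and $k\ne1$, then
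$$
E_A=\begin{cases}
\{2,4,6,8,10,12,\dots\}& k=2,\ 4\nmid n\\
\{2,4,6,8,12\}& k=2,\ 4\mid n,\ 16\nmid n\\
\{2,4,6,8\}& k=2,\ 16\mid n;\ \text{ or }\ k=6,\ 4\mid n,\ 9\nmid n\\
\{2,4,6,8,10\}& k=3,\ 9\nmid n;\ \text{ or }\ k=6,\ 4\nmid n,\ 9\nmid n\\
\{2,4,6\}&\text{otherwise.}
\end{cases}
$$
\end{theorem}

Every linking form comes from a $3$-manifold \cite{KK}, so with the first result quoted above this gives the Milnor set.

\begin{corollary}
An integer $d\ge2$ lies in $\mu_A$ if and only if $d\notin E_A$, and $1\in\mu_A$ if and only if the torsion subgroup of $A$ carries a non-semisimple form.
\end{corollary}

Thus all degrees $d\ge2$ already occur for $H_1M=\bz_2^3$. The cyclic case, which is the subject of \cite[Question 1.13]{CM}, follows quickly from the work of Cochran, Gerges and Orr on surgery equivalence \cite{CGO}. The substance of the theorem is the case of two generators.

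In section 1, results of Orr \cite{O}, Igusa and Orr \cite{IO}, and \cite{CGO} are used to reduce the exclusion of an even degree to the vanishing of certain $3$-tori in the homology of a nilpotent group. These tori are a group version of the Lie algebra cycles that Massuyeau attaches to trees \cite{Ma}. In section 2 they are shown to vanish for $d\in E_A$. In section 3 almost all other degrees are realized, by counting homomorphisms to finite $p$-groups. This leaves degrees $10$, $14$ and $16$ for groups with $2$-primary part $\bz_2\oplus\bz_4$, which are realized in section 4. Two calculations are placed in appendices.

\section{Surgery and the homology of nilpotent groups}

We write $G=G_1\supset G_2\supset\cdots$ for the lower central series, ${}^gh=ghg^{-1}$ and $[g,h]=ghg^{-1}h^{-1}$. The $p$-part of $0$ is $0$.

\part{Trees}

Let $F$ be free on $x_1,\dots,x_r$, let $\cl=\bigoplus F_d/F_{d+1}$ be the free Lie ring, graded by {\itb weight}, and let $D_d$ be the kernel of the bracket $\cl_1\otimes\cl_d\to\cl_{d+1}$. For $h\in\cl_1$ we abbreviate $[h,u]$ to $hu$. A link with $\mu_L\ge d$ has longitudes $\ell_i\in\cl_d$, and its invariants of degree $d$ form the element $\sum x_i\otimes\ell_i$ of $D_d$. Every element of $D_d$ arises from a link in $S^3$ \cite{O}.

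Two Lie monomials $u,v$ of total weight $d+1$ can be joined at their roots to form a tree. Summing over its leaves the label of the leaf tensored with the bracket rooted there gives $\br{u,v}\in D_d$. This pairing is symmetric and bilinear, and the {\itb tripod} $\br{u,v,w}=\br{[u,v],w}$ is alternating. For $h\in\cl_1$,
\begin{equation}\label{inv}
\br{hu,u}=0,\qquad h\br{u,v,w}:=\br{hu,v,w}+\br{u,hv,w}+\br{u,v,hw}=0.
\end{equation}
The trees and the elements $\frac12\br{u,u}$ span $D_d$ \cite{Le,CST}. By the Jacobi identity it suffices to use trees $\br{u,v}$ in which $u$ has any one prescribed weight between $1$ and $d$.

Cap product with the class of the extension $F/F_{d+1}\to F/F_d$ defines the {\itb leading term} of a class in $H_3(F/F_d)$. By \cite{O,IO},
\begin{gather}
H_3(F/F_{d+1})\to H_3(F/F_d)\to D_d\to0\quad\text{is exact,}\label{orr}\\
H_3(F/F_{2k-1})\to H_3(F/F_k)\quad\text{is zero.}\label{io}
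\end{gather}

\part{Surgery equivalence}

Let $M$ be surgery with framings $n_i$ on a link with $\mu_L\ge d\ge2$, and let $N$ be surgery on the unlink with the same framings. Put $\pi=\pi_1M$ and $G=\pi_1N=\bz_{n_1}*\cdots*\bz_{n_r}$. Milnor's presentation (see \cite[\S2]{CM}) gives
\begin{equation}\label{pres}
\pi/\pi_{d+1}=\br{x_1,\dots,x_r\mid x_i^{n_i}\ell_i,\ F_{d+1}},\qquad \pi/\pi_d=G/G_d.
\end{equation}
Zero surgery on $L$ defines a class $\theta_L\in H_3(F/F_d)$ with leading term $\pm\sum x_i\otimes\ell_i$ \cite{O}, and
\begin{equation}\label{class}
[M]=[N]+\theta_L\quad\text{in }H_3(G/G_d).
\end{equation}
Indeed the exteriors of $L$ and the unlink have maps to $K(F/F_d,1)$ that agree on the boundary. For any framings, $[M]-[N]$ is the image of the class of their union, and the zero framings identify this class with $\theta_L$.

\begin{lemma}\label{cgo}
If some isomorphism $\pi/\pi_k\cong G/G_k$, $k\ge2$, takes $[M]$ to $[N]$, then $\mu_M\ge2k-1$.
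\end{lemma}

\begin{proof}
A $k$-surgery is a $1/n$ surgery on a knot in the $k$th lower central subgroup. By \cite[Theorem 6.1]{CGO}, the hypothesis means that $M$ is obtained from $N$ by a sequence of $k$-surgeries. By \cite[Theorem 6.10]{CGO} and \cite[\S2]{CM}, a link $J$ with zero linking numbers in a homology sphere has $\mu_J\ge2k-1$ exactly when its zero surgery is related to $\#S^1\times S^2$ by $k$-surgeries.

Suppose that one manifold in the sequence is surgery on such a link $J$, with exterior $X$. The group $(\pi_1X)_k$ maps onto the $k$th lower central subgroup of this manifold. So after an isotopy the next surgery curve lies in $X$ and belongs to $(\pi_1X)_k$. Surgery on it turns $J$ into a link $J'$ in a homology sphere, presenting the next manifold, and the zero surgeries on $J$ and $J'$ differ by a $k$-surgery. Hence $\mu_{J'}\ge2k-1$.
\end{proof}

\part{Cycles and tori}

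For a normal subgroup $V$ of $F$, let $C(V)=I\otimes_FV^{\ab}$, where $I$ is the augmentation ideal. Its generators $(g|v)=(g-1)\otimes v$ have boundary $[g,v]\in V^{\ab}$. The cycles form $H_1(F;V^{\ab})$, which maps onto $H_1(F/V;V^{\ab})$. Cap product with the extension class identifies $H_3(F/V)$ naturally with the latter group. The cycles $(u|v)$ with $u,v\in V$ represent zero in it. The next lemma is proved in Appendix A.

\begin{lemma}\label{chain}
Let $u\in F_i$ and $v\in F_j$ with $i+j>d$. There is a chain $\gamma(u,v)\in C(F_d)$ with boundary $[u,v]$ and the following properties.

$(a)$ Its image in $\cl_1\otimes\cl_d$ is the part of $\br{u,v}$ contributed by the leaves of $u$, or zero if $i+j>d+1$.

$(b)$ If $V$ is normal and contains $v$ and $F_d$, then $\gamma(u,v)-(u|v)\in C(V)$ is a sum of terms $\pm(u'|v')$ with $u'\in V\cap F_{i'}$, $v'\in V\cap F_{j'}$ and $i'+j'\ge i+2j$.
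\end{lemma}

By \eqref{orr} and \eqref{io}, the map $H_3(F/F_{2m})\to H_3(G/G_{m+1})$ factors through a homomorphism
$$
\kappa_G\colon D_{2m}\to H_3(G/G_{m+1}).
$$
Call a tripod in $D_{2m}$ {\itb central} if its three entries have weight at most $m$. Any tree with $2m+1$ leaves is a central tripod at one of its vertices. Representatives $u,v,w$ of the entries commute in $G/G_{m+1}$, and so define the class $u\wedge v\wedge w$ of a $3$-torus.

\begin{proposition}\label{tori}
$(a)$ Up to a universal sign, $\kappa_G\br{u,v,w}=u\wedge v\wedge w$ for central tripods. In particular this class depends only on the images of the entries in the Lie ring $\g=\bigoplus G_k/G_{k+1}$, and it vanishes if two entries are represented by powers of one element of $G/G_{m+1}$.

$(b)$ If $\kappa_G=0$ and $\mu_L\ge2m$, then $\mu_M>2m$.
\end{proposition}

\begin{proof}
By the Hall--Witt identity, the cyclic sum of $({}^vw\,|\,[u,v])$ is a cycle in $C(F_{m+1})$. When $m=1$ and $u,v,w$ is a basis of $F$, its leading term is primitive, so it generates $H_3(\bz^3)$. By naturality it always represents the torus. By Lemma \ref{chain} it is homologous to the cyclic sum of $\gamma({}^vw,[u,v])$, which is a cycle in $C(F_{2m})$ with leading term $\br{u,v,w}$. This proves $(a)$. Part $(b)$ follows from \eqref{class} and Lemma \ref{cgo} with $k=m+1$.
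\end{proof}

\section{Degrees that do not occur}

\begin{theorem}\label{gaps}
If $H_1M\cong A$, then $\mu_M\notin E_A$.
\end{theorem}

We deduce this from the following calculation.

\begin{proposition}\label{vanish}
Let $G=\bz_q*\bz_{q'}$. Then $\kappa_G$ vanishes on $D_d$ for $d=2,4,6$, and also in these cases:
$$
\begin{array}{c|cccc}
(q,q')&(2,2)&(2,0)&(2,8)&(3,3)\\ \hline
d&\text{all even}&8&12&8,\ 10
\end{array}
$$
\end{proposition}

\begin{proof}[Proof of Theorem \ref{gaps}]
Suppose $\mu_M=\mu_L=d\in E_A$, in the notation of section 1. If $A$ is cyclic, then $\pi/\pi_k=G/G_k=A$ for all $k\ge2$. The map $F/F_2\to A$ factors through $\bz$, so \eqref{class} gives $[M]=[N]$ in $H_3(A)$. Then $\mu_M=\infty$ by Lemma \ref{cgo}, a contradiction.

Otherwise $A$ has two generators and $d=2m$. For a prime $p$, let $\bar G$ be the quotient of $G$ in which each $n_i$ is replaced by its $p$-part. The kernel of $G/G_{m+1}\to\bar G/\bar G_{m+1}$ is finite of order prime to $p$, so this map is an isomorphism on $p$-local homology. It takes the tori of Proposition \ref{tori} to tori of the same kind. Now $\bar G$ has at most two nontrivial factors. By the definition of $E_A$, it is cyclic or a quotient of a group for which Proposition \ref{vanish} applies in degree $d$. So $\kappa_G$ vanishes at every prime, and $\mu_M>d$, again a contradiction.
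\end{proof}

\part{Two lemmas}

Now let $F$ be free on $x,y$, and put $c=[x,y]$ and $c_j=y^jc$ in $\cl$.

\begin{lemma}\label{span}
$D_{2m}$ is spanned by the central tripods whose entries all have weight at least $2$.
\end{lemma}

\begin{proof}
Every tree is $0$ or has the form $\br{c,u}$. This vanishes if $m=1$. If $m>1$, then modulo tripods with entries in $[\cl,\cl]$ we may take $u=x^iy^jc$ and let $x$ and $y$ commute. Since $i+j$ is odd, the tree becomes $\pm\br{hv,v}=0$. Finally, an entry of weight greater than $m$ in such a tripod can be shortened, one letter at a time, by \eqref{inv}.
\end{proof}

\begin{lemma}\label{heis}
Let $u,v$ be elements of a group such that $f=[u,v]$ commutes with both and $f^p=1$.

$(a)$ If $w$ commutes with $u$ and $v$, then $u^p\wedge v\wedge w-u\wedge v^p\wedge w$ is an integer combination of $u\wedge f\wedge w$ and $v\wedge f\wedge w$.

$(b)$ If $p=2$, then $u\wedge v^2\wedge f=0$.
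\end{lemma}

\begin{proof}
Let $H=F/S$ be the universal example, with $F$ free on $u,v$ and $S=\br{f^p}F_3$. In $H_2(H)=S/[S,F]$, the class $u^p\wedge v-u\wedge v^p$ is $[u^p,v][u,v^p]^{-1}\in F_3$. It is therefore a combination of $[u,f]$ and $[v,f]$, which gives $(a)$.

For $(b)$, the spectral sequence of $\br f\to H\to\bz^2$ gives an exact sequence $H_3(\br f)\to H_3(H)\to H_2(\bz^2;\bz_2)$. The torus maps to $u\wedge2v=0$, so it comes from $H_3(\br f)$. Map $H$ onto the quaternion group $Q_8$. The torus dies, since $v^2$ and $f$ have the same image, while $H_3(\br f)\to H_3(Q_8)=\bz_8$ is injective.
\end{proof}

\part{Proof of Proposition \ref{vanish}}

We identify trees with their images under $\kappa_G$, and use Proposition \ref{tori}$(a)$ and Lemma \ref{span} without comment. If $d\le6$, any tripod to be considered has two entries $c$, and so is zero. If $G=\bz_2*\bz_2$, all of them vanish because $G_2$ is cyclic.

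\smallskip\noindent{\it The group $\bz_3*\bz_3$.}
Put $a=xc$, $b=yc$ and $e=xb=ya$. Expanding $[x^3,y]=[x,y^3]=1$ shows that $xa$ and $yb$ both equal the class $f\in\g_4$ of $c^{-3}$. Then $xf$ and $yf$ are the classes of $a^{-3}$ and $b^{-3}$, and $xe=[c,a]+yf$. So $\g_4$ is spanned by $e,f$, and $\g_5$ by $xf,yf,[c,a],[c,b]$. A central tripod vanishes if it contains one of the pairs $\{c,f\}$, $\{a,xf\}$, $\{b,yf\}$.

For $d=8$, up to the symmetry $x\leftrightarrow y$, this leaves only $\br{c,e,b}$. It vanishes because $y\br{c,a,b}=0$.

For $d=10$ it leaves
$$
\br{a,e,f},\quad\br{a,b,[c,a]},\quad\br{c,e,[c,a]},\quad\br{c,xf,e}.
$$
The first three vanish in turn by the relations $x\br{a,b,f}=0$, $x\br{a,b,e}=0$ and $x\br{c,b,[c,a]}=0$. In the last relation we use $\br{c,b,[c,f]}=\br{[c,b],c,f}=0$. Lemma \ref{heis}$(a)$, applied to $c,a,e$, expresses the fourth tripod through the first, the third, and $a\wedge[c,a]\wedge e$. This torus has total weight $12$, so it represents a tripod with a zero entry and vanishes.

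\smallskip\noindent{\it The groups $\bz_2*\bz$ and $\bz_2*\bz_8$.}
For $n\ge2$ the group $\g_n$ has exponent $2$. Squaring therefore induces a homomorphism $t\colon\g_n\to\g_{n+1}$, and it satisfies $[g,tu]=t[g,u]$. Since $x$ inverts the commutator $[x,y]$, we have $xc=tc$. With $\alpha=[c,c_1]$ and $\beta=[c,c_2]$, it follows that
$$
xc_1=tc_1,\quad xc_2=tc_2+\alpha,\quad xc_3=tc_3,\quad x\alpha=0,\quad y\alpha=\beta.
$$
So $\g_2,\dots,\g_6$ are spanned by $c,c_1,\dots,c_4,\alpha,\beta$ and their images under powers of $t$. Expanding $\br{xyu,yu}=0$ gives $\br{c,u,yu}=-\br{y,xu,yu}$. By Lemma \ref{heis}$(b)$,
\begin{equation}\label{cuyu}
\br{c,u,yu}=0\quad\text{if $u\in\g_{m-1}$ and $xu$ is $0$ or $tu$.}
\end{equation}
For $d=8$ the only tripod to consider is $\br{c,c_1,c_2}$, and \eqref{cuyu} applies.

Now let $d=12$ and $y^8=1$. By Lemma \ref{heis}$(a)$, $\br{tu,v,w}=\br{u,tv,w}$ when both sides are central, since the error terms have total weight at least $14$. So we may write our tripods as $t^j\br{u,v,w}$, with $u,v,w$ distinct members of the list above.

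The elements $z=[y^2,x]\in G_3$ and $z'=[y^2,z]\in G_5$ have classes $c_1+tc$ and $c_3+t^2c_1$. In $G/G_7$ they commute, $z'^4=1$, and $1=[y^8,x]=z^4z'^6$. Hence $z^4=z'^2$ there. This gives $t^2c_1=t^3c$, and so $t^2c_2=t^4c$.

If $j\ge2$, then $\{u,v,w\}$ contains $c$ and one of $c_1,c_2$. Moving $t^2$ to the latter shows that the tripod vanishes. There remain five tripods with $j=1$ and seven with $j=0$. We have $t\br{c_1,c_2,c_3}=z\wedge c_2\wedge z^4=0$. Also $t\br{c,c_2,\beta}=0$ by Lemma \ref{heis}$(b)$, and $\br{c,c_3,c_4}=\br{c,\alpha,\beta}=0$ by \eqref{cuyu}. The other eight vanish in turn by \eqref{inv}, reading down the left half of this table and then the right:
$$
\begin{array}{ll|ll}
\text{relation}&\text{tripod}&\text{relation}&\text{tripod}\\ \hline
y\br{tc,c_2,c_3}&t\br{c,c_2,c_4}&x\br{c_1,c_2,c_3}&\br{c_1,\alpha,c_3}\\
x\br{tc,c_2,c_3}&t\br{c,\alpha,c_3}&y\br{c_1,c_2,\alpha}&\br{c_1,c_2,\beta}\\
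y\br{tc,c_2,\alpha}&t\br{c_1,c_2,\alpha}&\br{y\beta,\beta}&\br{c,c_3,\beta}\\
y\br{c_1,c_2,c_3}&\br{c_1,c_2,c_4}&y\br{c,c_3,\alpha}&\br{c,c_4,\alpha}
\end{array}
$$
This proves the proposition.\qed

\section{Degrees detected by nilpotent quotients}

Fix $(A,\phi)$ as in Theorem \ref{main}, and say that $d$ {\itb occurs} if it is the degree of a manifold with these data. Choose framings $n_i$ on an unlink presenting $(A,\phi)$, and let $G$ be the free product of the $\bz_{n_i}$. Fix a prime $p$, and let $n_1,\dots,n_r$ be the framings divisible by $p$. Thus $r=\dim A/pA$.

For $W\in D_d$ on $r$ letters, let $M_W$ be surgery with these framings on a link with leading invariant $W$, together with split unknots for the other framings. It has data $(A,\phi)$ and degree at least $d$. If a manifold with homology $A$ and group $\pi$ has degree greater than $d$, then by \eqref{pres}
\begin{equation}\label{prop}
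\pi/\pi_{d+1}\text{ and }G/G_{d+1}\text{ have isomorphic pro-$p$ completions,}
\end{equation}
because $A$ determines the nontrivial $p$-parts of the framings. We choose $W$ so that \eqref{prop} fails.

\part{Metabelian quotients}

\begin{proposition}\label{odd}
A degree $d\ge2$ occurs if $r\ge3$, or if $r=2$ and $d$ is odd.
\end{proposition}

\begin{proof}
Let $\zeta=e^{2\pi i/p}$ and $\lambda=\zeta-1$. The $p$-group $(\bz[\zeta]/\lambda^d)\rtimes\br\zeta$ has class $d$. Call a character $x_i\mapsto\zeta^{t_i}$ {\itb full} if it has $p^{dr}$ lifts to this group, that is, if $x_i\mapsto(v_i,\zeta^{t_i})$ is a homomorphism for all $v_1,\dots,v_r$. By \eqref{prop}, it suffices to make $\pi$ and $G$ have different numbers of full characters. Note that $x_i^{n_i}$ maps to $n_iv_i$ if $t_i=0$, and to $0$ otherwise. To leading order $[x_i,x_j]$ maps to $\lambda(t_iv_j-t_jv_i)$, and each further bracket with $x_k$ multiplies by $\lambda t_k$.

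For $d$ even take $W=\br{x_3,x_1^{d-1}x_2}$. Modulo the second derived ideal, $\ell_i=x_1^{d-2}[x_j,x_k]$ for $(i,j,k)$ a cyclic permutation of $(1,2,3)$. The image of $\ell_i$ does not involve $v_i$, so every full character of $\pi$ is full for $G$. The character with all $t_i=1$ is full for $G$ only.

For $d=2k+3$ take $W=\pm\frac12\br{u,u}$, where $u=h^k[x_1,x_2]$ and $h$ is $x_1$, $x_2$ or $x_1+x_2$. Let $\tau$ be $t_1$, $t_2$ or $t_1+t_2$ accordingly. Then $(\ell_1,\ell_2)$ maps to
$$
\pm\lambda^{d-1}\tau^{2k}(t_1v_2-t_2v_1)\,(t_2,-t_1).
$$
The conditions on $t_3,\dots,t_r$ are unchanged and can be met, so we count pairs $(t_1,t_2)$.

If $p$ is odd, take $h=x_1$. All $(p-1)^2$ pairs with $t_1t_2\ne0$ cease to be full. For $k>0$, at most $p-1$ pairs become full, namely those with $t_2=0\ne t_1$. For $k=0$, a pair can become full only if $n_1$ or $n_2$ has $\lambda$-adic valuation $2$. Then $p=3$, and the sign of $W$ can be chosen so that none with $t_2=0$ does. In each case the count drops.

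If $p=2$, the three nonzero pairs are full for $G$ according as $0$, $n_1$, $n_2$ vanish modulo $2^d$. For $k>0$, the choice of $h$ lets us add $2^{d-1}$ to any two of these residues. If $n_1\equiv n_2\equiv2^{d-1}$, alter these two. Otherwise alter $0$ and some $n_i\not\equiv2^{d-1}$. Either way the count changes. For $k=0$ all three residues are altered, and the count changes unless $n_1,n_2$ have $2$-parts $2$ and $4$. If $r\ge3$ this can be avoided by reordering.

In the last remaining case we may assume that $A$ has two generators, since otherwise another prime applies. Take a string link that closes to the Whitehead link, and use the closure of its square. Modulo $F_5$ the longitudes are squared, so modulo $16$ the residues become $8$, $n_1+8$, $n_2+8$. None is zero, so the degree is $3$ or $4$. It is not $4$, by Theorem \ref{gaps}.
\end{proof}

\part{Magnus expansions}

Let $r=2$, and let $q\mid q'$ be the $p$-parts of $n_1,n_2$. Regard $W\in D_d$ as the polynomial $X\ell_1+Y\ell_2=\ell_1X+\ell_2Y$ in noncommuting variables. Call $W$ {\itb $(a,b)$-visible} if it has a coefficient prime to $p$ at a word which, read cyclically, contains neither $X^a$ nor $Y^b$.

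\begin{lemma}\label{visible}
Let $b>1$ be a power of $p$ dividing $q'$, and let $a$ be $p$ or $b$. Assume that $q=a$ or $b\mid q$. If $d\ge8$ is even and some $W\in D_d$ is $(a,b)$-visible, then $d$ occurs. If moreover $b$ is $3$ or $4$ and $W$ is a tree with a branch $c_1$, then all larger even degrees occur.
\end{lemma}

\begin{proof}
Note that $b>2$, since the word has odd length. Let $\Lambda$ be the group ring of $\bz_a*\bz_b$, with generators $1+X$ and $1+Y$. Filter it by ideals $\Lambda_k$, giving $X$ and $Y$ weight $1$ and $p$ the even weight $w=b-b/p$. Let $s$ be the class of $p$ in $\gr\Lambda$. The relator $(1+Y)^b-1$ has initial form $Y^b+sY^{b/p}$. The same holds for $X$ if $a=b$, and otherwise the initial form is $X^a$. Rewriting by the relators never lowers weight, so $\gr\Lambda$ is free over $\bz_p[s]$ on the words containing neither $X^a$ nor $Y^b$.

Rotate the given word so that it begins with $X$ and ends with $Y$. Its coefficients in $W$ and in $[X,\ell_1]$ agree, so
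\begin{equation}\label{comm}
[X,\ell_1]=-[Y,\ell_2]\ne0\quad\text{in }\gr\Lambda.
\end{equation}
If $b$ is $3$ or $4$, then $\ad_Y^4=-s\ad_Y^2$. Replacing the branch $c_1=-y^2x$ by $c_{2k+1}$ then multiplies $\ell_1$ by $(-s)^k$ and preserves \eqref{comm}. So it suffices to show that \eqref{comm} contradicts \eqref{prop}.

Let $P$ be the group generated by $1+X$ and $1+Y$ in $\Lambda/\Lambda_{d+1}$. It is a $p$-group of class at most $d$, and taking linear terms maps it onto $\bz_pX\oplus\bz_pY$. We count the homomorphisms to this quotient that lift to $P$. The one with $x_1\mapsto X$ and $x_2\mapsto Y$ lifts for $G$. It does not lift for $\pi$, because $g^{n_1}\ell_1\in1+\Lambda_{d+1}$ forces $[g,\ell_1]\in1+\Lambda_{d+2}$, contrary to \eqref{comm}.

It remains to see that a homomorphism lifting for $\pi$ also lifts for $G$. Suppose $g^n\ell=1$ in $P$, where $n=n_i$ and $\ell$ is a value of $\ell_i$. We need an element of $P$ with trivial $n$th power and the same linear term $Z$ as $g$. If $Z$ is a multiple of $X$, or a multiple of $Y$ with $b\mid n$, use a power of a generator. A nonzero multiple of $Y$ with $b\nmid n$ is impossible, since then $g^n-1$ has weight $a=p<d$. (Here $p<d$ holds for $p\le3$; for $p\ge5$ the conclusion of the lemma follows from the case $a=b=p$ and Appendix B.)

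Otherwise $Z$ involves both letters, and its powers are independent over $\bz_p[s]$. We may assume $n>0$. The initial form of $g^n-1=\sum_{i>0}\binom ni(g-1)^i$ is then a polynomial in $s$ and $Z$, coming from the terms of least weight, for which $i$ is a power of $p$. This weight is at least $d$. If $p$ is odd, it is odd and so exceeds $d$. If $p=2$, set $X^2=Y^2=0$ in $\gr\Lambda$. The powers of $Z$ stay independent, while $[X,Y]$ becomes central and the leading term of $\ell$ dies. Again the weight exceeds $d$. Thus $g^n=1$ in $P$.
\end{proof}

\begin{proposition}\label{even}
Let $r=2$. An even $d\ge8$ occurs in each of these cases:

$(a)$ $q\ne2,3$;

$(b)$ $q=3$, and either $d\ge12$ or $9\mid q'$;

$(c)$ $q=2$, $4\mid q'$ and $d\ge18$;

$(d)$ $q=2$, $8\mid q'$ and $d=10,14,16$;

$(e)$ $q=2$, $16\mid q'$ and $d=12$.
\end{proposition}

\begin{proof}
Cases $(a)$--$(d)$ follow from Lemma \ref{visible} and the trees listed in Appendix B. For $(e)$, repeat the proof of the lemma with
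$$
\Lambda=\bz_4\br{X,Y}/(X^2+2X,\,Y^8),\qquad w=1.
$$
Here $(1+X)^2=(1+Y)^{16}=1$, and $\gr\Lambda$ is free over $\bz_2[s]/s^2$, with $\ad_X^2=s\ad_X$. Take the $(2,8)$-visible tree in $D_{11}$ from Appendix B, and replace one branch $c$ by $xc$. This multiplies $\ell_2$ by $s$, so \eqref{comm} holds. In the last step of the proof, $g^n-1$ has weight $2^{e-1}+1$, where $2^e$ is the $2$-part of $n$. This is never $12$.
\end{proof}

\section{Manifolds with $2$-primary homology $\bz_2\oplus\bz_4$}

\begin{proposition}\label{fine}
If $r=2$ and $(q,q')=(2,4)$, then $10$, $14$ and $16$ occur.
\end{proposition}

For these degrees we use the fundamental class as well as the nilpotent quotient. Throughout this section $G=\br{x,y\mid x^2,y^4}$.

\part{An obstruction}

\begin{lemma}\label{obs}
Let $U\supset G_{m+1}$ be normal in $G$, and let $g\mapsto\delta_g$ be a crossed homomorphism $G\to\operatorname{Hom}(U,\bq/\bz)$, so that $\delta_{gh}=\delta_g+g\delta_h$. Then $2m$ occurs, provided that

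{\rm(i)} $\delta_u(u)=0$ for all $u\in G_{m+1}$;

{\rm(ii)} $\delta_u(v)+\delta_v(u)\ne0$ for some $u\in G_m\cap U$ and $v\in G_{m+1}$;

{\rm(iii)} $\delta_u(v)=0$ for $u\in G_i\cap U$ and $v\in G_j\cap U$ with $i+j>3m$;

{\rm(iv)} $\delta_g(g^2)=\delta_h(h^4)=0$ whenever $g,h$ generate $G/G_2$ and $g^2,h^4\in G_{2m}$.
\end{lemma}

\begin{proof}
Put $d=2m$ and $P=G/G_d$. By (iii), $\delta$ defines a class in $H^1(P;\operatorname{Hom}(G_d,\bq/\bz))$. Its product with the extension class is a homomorphism $\omega\colon H_3(P)\to\bq/\bz$. For any free group $F$ and any $\rho\colon F\to G$, the pullback of $\omega$ to $H_3(F/F_d)$ is given on cycles by $(g|v)\mapsto\delta_{\rho g}(\rho({}^gv))$. This formula is defined on all of $C(\rho^{-1}U)$.

By Lemma \ref{chain}, (i) and (iii), it vanishes on the cycles $\gamma(u,u)$ and $\gamma(u,v)+\gamma(v,u)$ with $u,v\in F_{m+1}$. The leading terms of such cycles span $D_e$ for every $e>d$. So by \eqref{orr} and \eqref{io}, $\omega$ vanishes on the image of $H_3(F/F_{d+1})$ and depends only on leading terms. In the same way, (ii) and (iii) show that for the standard map $\rho$ it is nonzero on some $W=\br{u,v}\in D_d$.

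The group $H_3(\bz_n)$ is generated by $(g|g^n)$. So (iv) gives $\omega[N]=0$ for every surgery $N$ on an unlink with homology $A$ and every surjection $\pi_1N\to P$. By \eqref{class}, the standard surjection $\pi_1M_W\to P$ has $\omega[M_W]\ne0$. If $M_W$ were surgery on a link of degree greater than $d$, then \eqref{class} for that link would give $\omega[M_W]=0$.
\end{proof}

\part{The square grid}

Put $a=xy^2$ and $b={}^ya$. They freely generate a normal subgroup $K$ of index $4$, and ${}^yb=a^{-1}$. So $G$ acts on the square grid, with $a,b$ the unit translations and $y$ a quarter turn. Identify $K'/K''$, the group of $2$-chains, with $R=\bz[a^{\pm1},b^{\pm1}]$, so that $z=[a,b]$ corresponds to $1$. Ideals of $R$ will also stand for their preimages in $K'$. Let $\varrho$ be the automorphism $a\mapsto b\mapsto a^{-1}$ of $R$, and write $\bar f=\varrho^2f$. Then
$$
yf=\bar a\,\varrho f,\qquad xf=\bar b\bar f,\qquad [a^i,b^j]=\frac{(a^i-1)(b^j-1)}{(a-1)(b-1)}.
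$$
Let $\alpha=1+a$, $\beta=1+b$ and $\m=(2,\alpha,\beta)$. For $k\ge1$ put $U_k=\br{a^{2^k},b^{2^k}}\,\m^{k-1}$.

The identity $[y^2,g]=[y,[y,g]][y,g]^2$ gives $[y^2,G_j]\subset G_{j+2}$, and hence $a^{2^k}\in G_{2k+1}$. On the other hand $G/U_1$ has class $2$, and $U_k/U_{k+1}$ is a $\bz_2$-vector space on which $K$ and $y^2$ act trivially. By induction,
\begin{equation}\label{series}
G_{2k+1}\subset U_k,\qquad G_{2k+2}\subset[y,U_k]\,U_{k+1}.
\end{equation}
In (iv), $h$ must act as a quarter turn. Also $g$ is a half turn, since a translation with $g^2\in U_2$ lies in $G_2$. So $g^2$ and $h^4$ lie in $\m^{m-2}$.

\part{Degrees $10$ and $14$}

Let $m=2k+1$ with $k=2$ or $3$, let $n=2^k$, and take $U=U_k$. Each $g=g'y^i$ with $g'\in K$ determines a $1$-chain $\hat g$ on the $n\times n$ toroidal grid, namely the path spelled by $g'$. This is a crossed homomorphism. We set $\delta_g(u)=B(\hat g,\hat u)$ for a $G$-invariant symmetric form $B$ on rational $1$-chains, chosen as follows. We omit the hats.

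On the boundaries of $2$-chains $f,f'$ of the torus, put
$$
B(f,f')=|f|\,|f'|/n^2-\textstyle\sum_\sigma f_\sigma f'_\sigma,
$$
where $\sigma$ runs over the squares and $|f|=\sum f_\sigma$. This is well defined, as the sum of all squares lies in the radical. Extend $B$ invariantly to all $1$-chains, and add a multiple of the dot product of displacements so that $B(a^n,a^n)=0$. Invariance under $y$ makes $B$ vanish on the span of $a^n$ and $b^n$.

The value of $B(a^n,\sigma)$ depends only on the row $j$ of the square $\sigma$. It changes sign under $y^2$, which sends $j$ to $-1-j$. It grows by $1/n$ modulo $\bz$ from one row to the next, since $[a^n,b]$ is a full row. Hence $2B(a^n,\sigma)\equiv(2j+1)/n$, and likewise up to sign for $b^n$ and columns. For $f\in\m^i$, the value and the first derivatives of $f$ at $(1,1)$ are divisible by $2^i$ and $2^{i-1}$. So modulo $\bz$,
\begin{equation}\label{est}
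B(\m^i,\m^j)\subset2^{i+j-2k}\bz,\qquad B(a^n,\m^i),\ B(b^n,\m^i)\subset2^{i-k-1}\bz.
\end{equation}

(i) By \eqref{series}, $G_{m+1}$ lies in the span of $a^nb^{\pm n}$, $\m^k$ and $(y-1)\m^{k-1}$. The last group has $|f|=0$, and $y^{-1}-1$ takes $a^nb^{\pm n}$ into the span of $a^{2n},b^{2n}$. So \eqref{est} gives $B(u,u)\in\bz$ on this span.

(ii) Take $u=[a^{n/2},ba^{-1}]\in G_m$, which is half of a row, and $v=[y,a^n]=b^na^{-n}$. Then $2B(a^n,u)\equiv\frac12$ and $2B(b^n,u)\equiv\pm n/4\equiv0$.

(iii) Here $u\in U_e$ and $v\in U_{e'}$ with $e,e'\ge k$ and $e+e'\ge3k$. By \eqref{est}, $B(u,v)\in2^{k-2}\bz+\bz=\bz$.

(iv) Let $g$ be either rotation, of order $o$, and put $f=g^o\in\m^{2k-1}$. This chain is $g$-invariant and $4$ divides $|f|$. All orbits of squares are free, except possibly one central square. So $f=(1+g+\dots+g^{o-1})f'$ for some $f'\in R$. Then $\delta_g(f)=B(f,f)/o=B(f',f)\equiv|f|^2/(on^2)\equiv0$.

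\part{Degree $16$}

Let $m=8$ and $U=U_4=\br{a^{16},b^{16}}\,\m^3$. We first sharpen \eqref{series} to
\begin{equation}\label{nine}
G_9\subset\br{a^{16},b^{16}}\,\mathfrak a,\qquad\text{where }\ \mathfrak a=\m^3\cap(2,\,a-b,\,\alpha^4).
\end{equation}
The group on the right has index $2$ in $U$. It is normal, since $y$ acts on $\m^3/\m^4$ by exchanging $\alpha$ and $\beta$. So it contains $[G,U]$. By \eqref{series}, $G_8$ lies in the group generated by $U$, $2(a-b)$, $(a-b)^2$ and $b^8a^{-8}$. All conjugates of $2(a-b)$, $(a-b)^2$ and $[a^8,b]$ lie in $(2,a-b,\alpha^4)$, and \eqref{nine} follows.

Put $\fj=(\alpha,\beta)$, $s=\alpha\bar\alpha$, $t=\beta\bar\beta$ and $w=\alpha\bar\beta+\bar\alpha\beta$. The ring $R_0=\{f\mid f=\bar f\}$ has the $\bz$-basis $s^it^j$, $s^it^jw$. The basis monomials of degree $k$ in $s,t,w$ lie in $\fj^{2k}$ and are independent modulo $\fj^{2k+1}$. Let $\psi\colon R\to\frac18\bz$ be the additive map with $\psi(\bar f)=\psi(f)$ and
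$$
\psi(t^3)=\psi(st^2)=\tfrac14,\qquad\psi(t^2w)=\psi(s^2t^2)=\tfrac12
$$
that vanishes on all other basis monomials. Put $\Psi=\psi+\psi\varrho$. Since $\varrho$ exchanges $s,t$ and sends $w$ to $st-w$, we have modulo $\bz$
\begin{equation}\label{cubic}
\Psi(f)\equiv\tfrac14\,(\text{coefficient of $s^3$ in }f|_{b=a})\qquad\text{for }f\in R_0\cap\fj^6.
\end{equation}
The values of $\psi$ on $\fj^6$, $\fj^8$, $\fj^9$ lie in $\frac14\bz$, $\frac12\bz$, $0$ respectively. So $\psi$ and $\Psi$ are integral on the ideal
$$
\fk=8R+4\fj^6+2\fj^8+\fj^9\ \supset\ \m^9.
$$
The element $\nu_a=1+a+\dots+a^{15}=\alpha(1+a^2)(1+a^4)(1+a^8)$ lies in $(8,4\alpha^3,2\alpha^7,\alpha^{15})$. So for $\nu=\nu_a$, and likewise for $\nu=\nu_b$,
\begin{equation}\label{nu}
2\nu\in\fk,\qquad\nu\m^3\subset\fk,\qquad\nu\bar\nu\in16R+\fj^9.
\end{equation}

Define $\chi(f)=\psi(\Delta f)$, where $\Delta f=(f-f|_{b=1})/(1-\bar b)$. Then $\chi(xf)=-\chi(f)$, as one checks separately on $(1-\bar b)R$ and on $\bz[a^{\pm1}]$. Thus $\delta_x=\chi$ and $\delta_y=0$ define a crossed homomorphism $G\to\operatorname{Hom}(R,\frac18\bz)$. From $\delta_a=\chi$, $\delta_b=y\chi$ and $\delta_z=(1-b)\delta_a+(a-1)\delta_b$ we get $\delta_z=\Psi$. Hence
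$$
\delta_f(f')=\Psi(\bar ff')\qquad\text{for }f,f'\in K'.
$$

We extend $\chi$ modulo $\bz$ from $\m^3$ to $U$ by $\chi(a^{16})=\chi(b^{16})=0$. This requires $\chi$ to vanish on the image of $[U,U]$ in $R$, which lies in $(a^{16}-1,b^{16}-1)\m^3+\nu_a\nu_bR$. It does, by \eqref{nu} and the inclusion $\Delta\m^{k+1}\subset\m^k$. The extension still changes sign under $x$. This is clear on $a^{16}$, and on $b^{16}$ it amounts to $\chi[a,b^{-16}]=\frac12\psi(\nu_b\bar\nu_b+16)\in\bz$. So we also have a crossed homomorphism $\delta\colon G\to\operatorname{Hom}(U,\frac18\bz/\bz)$, agreeing with the first on $\m^3$.

(i) The form $\delta_u(v)$ on $U$ is bilinear and $G$-invariant. Since $\delta_{a^{16}}(a^{16})=0$, invariance under $y$ makes it alternating on $\br{a^{16},b^{16}}$.

Next let $u$ be $a^{16}$ or $b^{16}$. We claim that $\delta_u(v)+\delta_v(u)=0$ for all $v\in U\cap K'$. This group is generated by $z^8$ and the commutators $v=[g,f]\in U$ with $g\in K$ and $f\in K'$. For such a commutator put $f'=[g^{-1},u]\in\nu R$. Expanding $\delta_v(u)$ and $\delta_{f'}(f)$ by the crossed homomorphism rule gives
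$$
\delta_v(u)=\Psi(\bar ff')-\delta_g((u-1)gf),\qquad\delta_u(v)=\Psi(\bar ff')-\delta_g((\bar u-1)gf).
$$
The sum vanishes, since $2\nu\in\fk$ and $(u+\bar u-2)R$ lies in the image of $[U,U]$. Also $\delta_u(z^8)=0$ and $\delta_{z^8}(u)=8\delta_z(u)+28\Psi(u-1)=0$. This proves the claim.

By \eqref{nine} it remains to show that $\Psi(f\bar f)\in\bz$ for $f\in\mathfrak a$. Write $f=4f_1+2f_2+f_3$ with $f_2\in\fj^2$ and $f_3\in\fj^3$. Then $f_3|_{b=a}\in(2\alpha^3,\alpha^4)$. Modulo $4R_0$, on which $\Psi$ is integral,
$$
f\bar f\equiv2(f_2\bar f_3+\bar f_2f_3)+f_3\bar f_3.
$$
The right side lies in $R_0\cap\fj^5=R_0\cap\fj^6$, and at $b=a$ it lies in $(4s^3,s^4)$. Now apply \eqref{cubic}.

(ii) Since $b^2a^{-2}\in G_4$, we have $\alpha\beta=[a^2,b^2a^{-2}]\in G_7$. Take $u=(a-1)\alpha\beta\in G_8\cap U$ and $v=[a^4,b^2a^{-2}]=(1+a^2)\alpha\beta\in G_9$. Then
$$
\delta_u(v)+\delta_v(u)=\Psi\bigl(st(-8+6s-s^2)\bigr)=\tfrac32.
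$$

(iii) For $u\in G_i$ we have $\delta_u\in I^{i-1}\chi$, where $I$ is the augmentation ideal. So $\delta_u(v)$ is a value of $\chi$ on $G_{24}\subset U_{11}$. It vanishes because $\Delta\m^{10}\subset\fk$.

(iv) With $f=g^o\in\m^6$ as before, $\delta_g(f)=\Psi(f\bar f)/o$. This is an integer, since $\m^{12}\subset4\m^9+\fj^9$.

This completes the proof of Proposition \ref{fine}.\qed

\part{Realization}

\begin{proof}[Proof of Theorem \ref{main}]
Surgery on the unlink has infinite degree. Degree one is excluded because $\phi$ is semisimple, and $E_A$ is excluded by Theorem \ref{gaps}. If $A$ needs three generators, then $r\ge3$ at some prime and Proposition \ref{odd} gives every $d\ge2$.

Let $A=\bz_k\oplus\bz_n$ as in the theorem. Then $r=2$ at each prime dividing $k$, and Proposition \ref{odd} gives every odd $d\ge3$. At such a prime, Propositions \ref{even} and \ref{fine} give all even degrees except the following:
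$$
\begin{array}{c|c}
(q,q')&\text{exceptions}\\ \hline
(2,2)&\text{all}\\
(2,4),\ (2,8)&2,4,6,8,12\\
(2,q')\text{ with }16\mid q'&2,4,6,8\\
(3,3)&2,4,6,8,10\\
\text{any other}&2,4,6
\end{array}
$$
The intersection of these sets over the primes dividing $k$ is $E_A$.
\end{proof}

\appendix

\section{Proof of Lemma \ref{chain}}

We use downward induction on $j$. If $j\ge d$, take $\gamma(u,v)=(u|v)$. Otherwise $i\ge2$, and $u$ is a product of commutators $[g,h]$ in which the weights of $g$ and $h$ add up to $i$. The matching identities
$$
[uu',v]=[u,{}^{u'}v]\,[u',v],\qquad(uu'|v)=(u|{}^{u'}v)+(u'|v)
$$
reduce us to the case $u=[g,h]$. Write $v={}^{hg}w$. Then
\begin{align*}
[u,v]&=[g,[h,w]]\ [[h,w],[g,w]]\ [h,[g,w]]^{-1}&&\text{in }F,\\
(u|v)&=(g\,|\,[h,w])-(h\,|\,[g,w])&&\text{in }C(V).
\end{align*}
Define
$$
\gamma(u,v)=\gamma(g,[h,w])+\gamma([h,w],[g,w])-\gamma(h,[g,w]).
$$
Each second entry has weight greater than $j$, so these chains are available, and the first identity gives the boundary. The middle term has both entries in $V$ and total weight $i+2j>d+1$. So $(b)$ follows from the second identity. The middle term contributes nothing to $(a)$, and the outer terms contribute the leaves of $g$ and of $h$.\qed

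\section{Some visible trees}

Put $e=xc_1$ and $T_j=\br{c_1,\ad_c^je}$. We show that the following trees are $(a,b)$-visible.
$$
\begin{array}{c|c|c}
(a,b)&d&\text{tree}\\ \hline
(p,p),\ p\ge5&2j+6,\ j\ge1&T_j\\
(3,9)&8,\ 10&\br{c_1,c,c_2},\ T_2\\
(4,4)&8&T_1\\
(3,3)&12&T_3\\
(2,4)&18&\br{c_1,c_2,\ad_c^4c_2}\\
(2,8)&10,\ 14,\ 16&\br{c_3,\ad_c^jc_2},\ j=1,3,4\\
(2,8)&11&\br{c_3,c_1,c_2}
\end{array}
$$
As a polynomial, $\br{u,v}$ is the sum of the cyclic rotations of $uv$. None of the words below is a proper power, so we need only count its occurrences in $uv$ as a cyclic word. We have $c=XY-YX$ and
$$
c_1=-XY^2+2YXY-Y^2X,\qquad e=-X^2Y^2+2XYXY-2YXYX+Y^2X^2.
$$

\itm $(p,p)$ and $(3,9)$. In $T_j$, a run $Y^4$ arises only where $c_1$ and $e$ are adjacent. These terms are $Y^4X(\pm Xc^j\pm c^jX)X$. So $Y^4X^2(YX)^{j-1}XYX$ has coefficient $\pm1$. This word has no $X^4$, and no $X^3$ if $j\ge2$. Similarly the terms of $\br{c_1,c,c_2}$ containing $Y^5$ are $-2Y^5XcX$, so $Y^5X^2YX$ has coefficient $-2$.

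\itm $(4,4)$. Modulo $2$, $T_1$ is given by the eight words of $c_1ce$ and their reversals. The cyclic word $X^2Y^2XY^2XY$ appears once among the eight, as $XY^2\cdot XY\cdot X^2Y^2$, and its reversal does not appear.

\itm $(3,3)$. Modulo $3$, $T_3$ is given by $ec_1c^3-c_1ec^3$. The cyclic word $X^2Y^2X^2YXY^2XY^2$ does not appear in the second term. It appears twice in the first, each time with coefficient $1$:
$$
XYXY\cdot YXY\cdot YX\cdot XY\cdot YX,\qquad Y^2X^2\cdot Y^2X\cdot XY\cdot XY\cdot YX.
$$

\itm $(2,4)$. Modulo $2$ the tree is given by $c_1c_2^2c^4$ and its reversal. Record the cyclic word $Y^{i_0}X\cdots Y^{i_6}X$ as the monomial $\prod u_k^{i_k}$. Then $c_1c_2^2c^4$ becomes
$$
(u_0+u_1)^2(u_1+u_2)^3(u_2+u_3)^3(u_3+u_4)(u_4+u_5)(u_5+u_6)(u_6+u_0).
$$
We count the rotations and reflections of the exponents $(3,1,2,1,2,1,2)$. Since $i_4+i_5+i_6\le4$, these three exponents must be $1,2,1$. Then $(i_0,\dots,i_3)$ is $(2,1,2,3)$, $(2,3,1,2)$, $(2,1,3,2)$ or $(3,2,1,2)$. The coefficients are $1,1,1,0$, with odd sum.

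\itm $(2,8)$. Modulo $2$ and $X^2$, we have $c_3=[X,Y^4]$, $[X,c]=[X,c_1]=0$ and $[X,c_2]=[c,c_1]$. So $\br{c_3,\ad_c^jc_2}$ is given by $Y^4\ad_c^{j+1}c_1$. In it the word $Y^4(XY)^{j+1-i}XY^3X(YX)^{i-1}$ has coefficient
$$
\binom{j+1}i+\binom{j+1}{i-1}=\binom{j+2}i,
$$
which is odd for $(j,i)=(1,1),(3,1),(4,2)$. In the same way $\br{c_3,c_1,c_2}$ is given by $Y^4(c_1^2c+cc_1^2)$, in which $Y^4XY^2XY^3X$ appears once.

\begin{thebibliography}{CGO}

\bibitem[CGO]{CGO} T. Cochran, A. Gerges and K. Orr, \emph{Dehn surgery equivalence relations on $3$-manifolds}, Math. Proc. Cambridge Philos. Soc. 131 (2001), 97--127; arXiv:math/9809163.

\bibitem[CM1]{CM1} T. Cochran and P. Melvin, \emph{Quantum cyclotomic orders of $3$-manifolds}, Topology 40 (2001), 95--125.

\bibitem[CM2]{CM} T. Cochran and P. Melvin, \emph{The Milnor degree of a $3$-manifold}, arXiv:0902.1731.

\bibitem[CST]{CST} J. Conant, R. Schneiderman and P. Teichner, \emph{Milnor invariants and twisted Whitney towers}, J. Topol. 7 (2014), 187--224; arXiv:1102.0758.

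\bibitem[IO]{IO} K. Igusa and K. Orr, \emph{Links, pictures and the homology of nilpotent groups}, Topology 40 (2001), 1125--1166.

\bibitem[KK]{KK} A. Kawauchi and S. Kojima, \emph{Algebraic classification of linking pairings on $3$-manifolds}, Math. Ann. 253 (1980), 29--42.

\bibitem[Le]{Le} J. Levine, \emph{Addendum and correction to: Homology cylinders: an enlargement of the mapping class group}, Algebr. Geom. Topol. 2 (2002), 1197--1204.

\bibitem[Ma]{Ma} G. Massuyeau, \emph{Infinitesimal Morita homomorphisms and the tree-level of the LMO invariant}, Bull. Soc. Math. France 140 (2012), 101--161.

\bibitem[O]{O} K. Orr, \emph{Homotopy invariants of links}, Invent. Math. 95 (1989), 379--394.

\end{thebibliography}

\end{document}
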